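\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exms}[thm]{Examples}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\widehat{\mathbb H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Finite subgroups of the Johnson quotients of mapping class groups, and Nielsen realisation at finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
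\maketitle

\begin{abstract}
\noindent
Let $k\geq 1$, and let $J_k$ be the $k$th term of the Johnson filtration of the mapping class group of an orientable surface of genus $g$. For surfaces with one boundary component, we prove that a finite group $G$ embeds in $\M_{g,1}/J_k$ for some $g$ if and only if $|G|$ is prime to $\lceil k/2\rceil!$, and that $\M_{g,1}/J_k$ is torsion free if $k\geq 4g+1$. The same numerical condition decides which subgroups of $S_n$ lift to the quotient $B_n(\Sigma)/\Gamma_k(P_n(\Sigma))$ of the braid group of any compact orientable surface $\Sigma$ of positive genus. For closed surfaces, we prove a Nielsen realisation theorem at finite depth. A symplectic matrix of prime order $p\geq 5$ lifts to an element of order $p$ of $\M_g/J_{2p-1}$ if and only if it does so in every quotient $\M_g/J_k$, and this happens precisely when it is $p$-adically conjugate to the action of a periodic homeomorphism. The depth $2p-1$ does not depend on the genus, and it is optimal.
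\end{abstract}

\section{Introduction}\label{sec:intro}

If $g\geq 1$, let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $\Sigma_{g,1}$ be the complement in $\Sigma_g$ of an open disc. We write $\M_g$ and $\M_{g,1}$ for their mapping class groups. In the first case we assume that $g\geq 2$, and in the second the boundary is fixed pointwise. The lower central series of a group $\pi$ is given by $\Gamma_1(\pi)=\pi$ and $\Gamma_{k+1}(\pi)=[\Gamma_k(\pi),\pi]$. If $\pi$ is the fundamental group of the surface, the $k$th term $J_k$ of the \emph{Johnson filtration} is the kernel of $\M_{g,1}\to \Aut(\pi/\Gamma_{k+1}(\pi))$, or of $\M_g\to \Out(\pi/\Gamma_{k+1}(\pi))$. For either mapping class group $\M$, we obtain a short exact sequence:
\begin{equation}\label{eq:sesM}
1\to J_1/J_k\to \M/J_k\to \Sp_{2g}(\Z)\to 1,
\end{equation}
whose kernel is nilpotent and torsion free. The symplectic group has a great deal of torsion. In contrast, $\M_{g,1}$ has none, and by Nielsen's realisation theorem, the elements of finite order of $\M_g$ are those represented by periodic homeomorphisms (see~\cite{FM}). The quotients $\M/J_k$ interpolate between these extremes. In the same way, the $n$-string braid group $B_n(\Sigma)$ of a surface $\Sigma$ and its pure subgroup $P_n(\Sigma)$ give rise to a short exact sequence:
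\begin{equation}\label{eq:sesB}
1\to P_n(\Sigma)/\Gamma_k(P_n(\Sigma))\to B_n(\Sigma)/\Gamma_k(P_n(\Sigma))\to S_n\to 1.
\end{equation}
When $\Sigma$ is the disc, we write $B_n$ and $P_n$. We say that a subgroup of the right-hand term of~\eqref{eq:sesM} or~\eqref{eq:sesB} \emph{lifts} if the sequence splits over it, and that an element lifts if the subgroup that it generates does.

These lifting problems have been approached from several directions. First, Gon\c{c}alves, Guaschi and Ocampo studied the torsion and the finite subgroups of $B_n/\Gamma_k(P_n)$ for $k=2,3$~\cite{GGO1,GGO2,GGO3}, and the case $k=2$ was extended to complex braid groups by Marin, and by Beck and Marin~\cite{Ma,BM}. Secondly, Linnell and Schick showed that $B_n$ is residually a torsion-free virtually nilpotent group~\cite{LS}. Graff later proved that homotopy braid groups are torsion free~\cite{Gr}, from which one may deduce that $B_n/\Gamma_p(P_n)$ has no $p$-torsion. Thirdly, in positive genus, the case $k=2$ of~\eqref{eq:sesB} was treated in~\cite{GGOP}, and that of~\eqref{eq:sesM} by Morita~\cite{Mo}. The two statements closest to ours are the following.

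\begin{thm}[{\cite[Theorem~2]{GGO3}, \cite{GGOP}}]\label{th:known}\mbox{}
\begin{enumerate}[(a)]
\item If $k\in\{2,3\}$, a finite group $G$ embeds in $B_{|G|}/\Gamma_k(P_{|G|})$ exactly when $|G|$ is prime to $k!$.
\item If $\Sigma=\Sigma_g$ and $k=2$, the sequence~\eqref{eq:sesB} splits.
\end{enumerate}
\end{thm}

The results of~\cite{HRZ,Sch} on automorphisms of finite order of free pro-$p$ groups are also related, but they concern an inverse limit and say nothing about a given value of $k$. To our knowledge, the finite subgroups of the above quotients have not been determined in positive genus for any $k\geq 3$.

The aim of this paper is to show that a single sharp threshold, $k=2p-1$, governs the $p$-torsion in all of these groups. In Section~\ref{sec:prelim}, we set up a truncated cochain complex on which an automorphism acts with order dividing $p$ as soon as its $p$th power is trivial to a sufficient depth. In Section~\ref{sec:cayley}, we compute a class in the Tate cohomology of this complex. The resulting obstruction, Proposition~\ref{prop:key}, is our main tool. Its first consequence is a Cayley-type theorem that is valid at every depth.

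\begin{thm}\label{th:boundary}
Let $k\geq 1$.
\begin{enumerate}[(a)]
\item A finite group $G$ embeds in $\M_{g,1}/J_k$ for some $g$ if and only if $\gcd(|G|,\lceil k/2\rceil!)=1$. In this case, any $g$ for which $G$ embeds in $S_g$ will do, for instance $g=|G|$.
\item If $p$ is prime and $g\geq p$, then $\M_{g,1}/J_k$ has $p$-torsion if and only if $k\leq 2p-2$.
\item If $k\geq 4g+1$, then $\M_{g,1}/J_k$ is torsion free.
\end{enumerate}
\end{thm}

In the same section, we solve the lifting problem for~\eqref{eq:sesB} for all compact orientable surfaces of positive genus.

\begin{thm}\label{th:braid}
Let $\Sigma$ be a compact, connected, orientable surface of positive genus, with or without boundary, let $n\geq 2$, and let $k\geq 1$. A subgroup $G$ of $S_n$ lifts to $B_n(\Sigma)/\Gamma_k(P_n(\Sigma))$ if and only if $\gcd(|G|,\lceil k/2\rceil!)=1$.
\end{thm}

In Section~\ref{sec:closed}, we turn to $\M_g$, which has torsion of its own. Throughout, $\Z_p$ denotes the ring of $p$-adic integers. If $A\in \Sp_{2g}(\Z)$ has prime order $p$, the $\langle A\rangle$-module $\Z_p^{2g}$ is a direct sum of $a$ trivial modules $\Z_p$, $b$ modules $\Z_p[\xi]$, where $\xi$ is a primitive $p$th root of unity, and $c$ regular modules~\cite[\S 34B]{CR}. We call $(a,b,c)$ the \emph{type} of $A$. Our main result is the following.

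\begin{thm}\label{th:closed}
Let $g\geq 2$, let $p\geq 5$ be prime, and let $A\in \Sp_{2g}(\Z)$ have order $p$. The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ lifts to $\M_g/J_{2p-1}$.
\item $A$ lifts to $\M_g/J_k$ for all $k\geq 1$.
\item $A$ is conjugate in $\Sp_{2g}(\Z_p)$ to the matrix of an orientation-preserving homeomorphism of $\Sigma_g$ of order $p$.
\item The type of $A$ is of the form $(0,b,c)$ or $(2,0,c)$.
\end{enumerate}
If $g\geq p+2$, the integer $2p-1$ in~(a) cannot be replaced by a smaller one.
\end{thm}

\begin{cor}\label{cor:primes}
Let $g\geq 2$, let $p$ be any prime, and let $k\geq 2p-1$. Then $\M_g/J_k$ has an element of order $p$ if and only if $\M_g$ does.
\end{cor}

The problem of realising $A$ itself by a periodic homeomorphism was studied by Edmonds and Ewing~\cite{EE}. At the end of the paper, we show that this is strictly stronger than~(b). So the whole tower of nilpotent quotients detects the $p$-adic part of the realisation problem and nothing more.

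Some of the ideas that we use have clear antecedents. The additivity of the norm modulo transfers, on which Proposition~\ref{prop:key} rests, is the classical device behind Steenrod powers and Smith theory. The principle that a fixed nilpotent quotient can detect fixed points appears, for real curves, in work of Wickelgren~\cite{Wi}. The existence halves of Theorems~\ref{th:boundary} and~\ref{th:braid} extend the cohomological method of~\cite{BM,GGO3}.

\section{Preliminaries}\label{sec:prelim}

We begin with some known facts about lower central series.

\begin{prop}\label{prop:facts}
Let $k,l\geq 1$.
\begin{enumerate}[(a)]
\item \textup{\cite{An}} Let $\pi$ be a group, and let $\mathcal A_k$ be the kernel of $\Aut(\pi)\to\Aut(\pi/\Gamma_{k+1}(\pi))$. Then $[\mathcal A_k,\mathcal A_l]\subset \mathcal A_{k+l}$.
\item \textup{\cite{FR,La}} If $\pi=P_n$ or $\pi=\pi_1(\Sigma_g)$, then $\pi/\Gamma_k(\pi)$ is torsion free.
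\item \textup{\cite{As,BL}} If $\pi=\pi_1(\Sigma_g)$ and $g\geq 2$, the centre of $\pi/\Gamma_{k+1}(\pi)$ is $\Gamma_k(\pi)/\Gamma_{k+1}(\pi)$. For both $\M_g$ and $\M_{g,1}$, the group $J_1/J_k$ is nilpotent and torsion free.
\end{enumerate}
\end{prop}

Fix a prime $p$, and let $\F=\Z/p\Z$. Let $\Pi$ be a finitely generated group, and let $I$ be the augmentation ideal of $\F[\Pi]$. Normalised $j$-cochains on $\Pi$ with values in $\F$ are the same as linear forms on $I^{\otimes j}$, and in these terms the coboundary is:
\[
\delta f(s_1\otimes\cdots\otimes s_{j+1})=\sum_{i=1}^{j}(-1)^i f(s_1\otimes\cdots\otimes s_is_{i+1}\otimes\cdots\otimes s_{j+1}).
\]
For $j\geq 1$, let $C^j_m$ be the space of $j$-cochains that vanish on $I^{m_1}\otimes\cdots\otimes I^{m_j}$ whenever the positive integers $m_i$ satisfy $m_1+\cdots+m_j>m$. We set $C^0_m=0$. The $C_m$ form an increasing sequence of subcomplexes, $C_m=0$ if $m\leq 0$, and $C^j_m=0$ if $j>m$. If $V=H^1(\Pi;\F)$, then $C^1_1=V$ and $C^2_2=V\otimes V$. Let $E$ be the subcomplex $C^1_2\to \delta C^1_2$ of $C_2$, and set:
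\[
D(\Pi)=C_{2p}/E.
\]
This is a bounded complex, and it is contravariant in $\Pi$. We write $\F[-2]$ for the complex that consists of $\F$ in degree $2$.

Now let $\Pi=\pi_1(\Sigma_g)*F$, where $g\geq 1$ and $F$ is a free group of finite rank, possibly trivial. Fix a normalised $2$-cycle $z$ of the group $\pi_1(\Sigma_g)$ that represents the fundamental class. Evaluation on $z$ restricts to a form $\omega\colon V\otimes V\to\F$, which is the cup product form of $\Sigma_g$. We use the letter $\omega$ for this form whatever the coefficients.

\begin{lem}\label{lem:D}
For such a group $\Pi$, we have $\delta C^1_2=\Ker(\omega)$, and evaluation on $z$ induces a quasi-isomorphism $D(\Pi)\to\F[-2]$.
\end{lem}

\begin{proof}
The complex $C_m/C_{m-1}$ is dual to the part of internal degree $m$ of the reduced bar complex of the graded algebra $R=\bigoplus_i I^i/I^{i+1}$. The group $\Pi$ has a single relator, whose initial form is $\Omega=\sum_{i=1}^g(a_ib_i-b_ia_i)$. For a suitable ordering, the leading monomial of $\Omega$ is $a_1b_1$, which does not overlap itself, so $\Omega$ is strongly free~\cite{Ani}. It follows that $R$ is the quotient of the tensor algebra on $I/I^2$ by $\Omega$, and that $\F$ has a graded free $R$-resolution $0\to R(-2)\to R(-1)^{\dim V}\to R$~\cite{Ani,Fo}.

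Hence $H^j(C_m/C_{m-1})=0$ unless $(j,m)$ is $(1,1)$ or $(2,2)$, and in the latter case it has dimension one. Thus $C_{2p}/C_2$ is acyclic, and $\delta C^1_2$ is a hyperplane of $V\otimes V$. Since coboundaries vanish on $z$, this hyperplane is $\Ker(\omega)$. So evaluation on $z$ identifies $C_2/E$ with $\F[-2]$, and the result follows.
\end{proof}

Let $\langle\tau\rangle$ be a cyclic group of order $p$, and let $\nu=1+\tau+\cdots+\tau^{p-1}$. For a $\langle\tau\rangle$-module $M$, we have the Tate group $\widehat H^0(M)=M^{\tau}/\nu M$. We denote the Tate hypercohomology of a bounded complex $K$ of $\F[\langle\tau\rangle]$-modules by $\HH^*(K)$~\cite[Chapters~VI and~VII]{Br}. It has long exact sequences, it turns quasi-isomorphisms into isomorphisms, and it vanishes on bounded complexes of free modules.

\begin{lem}\label{lem:tate}
Suppose that $K^j=0$ for $j\leq 0$, and that $K^j$ is free for $j\geq 3$. Then there is an exact sequence
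\[
\widehat H^0(K^1)\stackrel{\delta}{\longrightarrow}\widehat H^0(K^2)\stackrel{\iota}{\longrightarrow}\HH^2(K)
\]
that is natural in $K$. If $K=\F[-2]$, then $\iota$ is an isomorphism.
\end{lem}

\begin{proof}
The subcomplex $K^{\geq 3}$ has trivial hypercohomology, so $\HH^2(K^{\geq 2})\cong\widehat H^0(K^2)$. It remains to write the long exact sequence associated with the subcomplex $K^{\geq 2}$ of $K$, for which the quotient is $K^1$ placed in degree $1$.
\end{proof}

The finite subgroups that we construct in Section~\ref{sec:cayley} all come from the following auxiliary lemma.

\begin{lem}\label{lem:disc}
Let $j\geq 1$. Any subgroup $G$ of $S_n$ whose order is prime to $j!$ lifts to $B_n/\Gamma_j(P_n)$.
\end{lem}

\begin{proof}
Let $L_i=\Gamma_i(P_n)/\Gamma_{i+1}(P_n)$. The Lie ring $\bigoplus_i L_i$ is generated by the classes of the standard generators $A_{r,s}$. These classes are permuted by $S_n$, and they commute when their index pairs are disjoint. For $Y\subset\{1,\ldots,n\}$, let $L_{i,Y}$ be the span of the left-normed brackets of $i$ generators whose indices together make up $Y$. It is zero if $|Y|>i+1$.

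Let $q_Y\colon P_n\to P_Y$ be the homomorphism that forgets the strings outside $Y$. Composing it with a standard section gives an endomorphism of $L_i$ that fixes $L_{i,Y'}$ if $Y'\subset Y$, and kills it otherwise. Hence $L_i=\bigoplus_Y L_{i,Y}$, and the projection onto $L_{i,Y}$ factors through $q_Y$.

Suppose by induction that $G$ has been lifted to $B_n/\Gamma_i(P_n)$, where $1\leq i<j$, and let $o\in H^2(G,L_i)$ be the obstruction to lifting one step further. By Shapiro's lemma, it suffices to show that $o$ has zero image in $H^2(G_Y,L_{i,Y})$ whenever $|Y|\leq i+1$, where $G_Y$ is the stabiliser of $Y$. Since $|Y|\leq j$, the group $G_Y$ fixes $Y$ pointwise. So $q_Y$ extends to a homomorphism from the preimage of $G_Y$ in $B_n$ to $P_Y$. The image under $q_Y$ of the restriction of $o$ to $G_Y$ is the obstruction to lifting the resulting homomorphism $G_Y\to P_Y/\Gamma_i(P_Y)$ to $P_Y/\Gamma_{i+1}(P_Y)$. This homomorphism is trivial by Proposition~\ref{prop:facts}(b), so the obstruction vanishes.
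\end{proof}

\section{Cayley-type results for $\M_{g,1}/J_k$ and $B_n(\Sigma)/\Gamma_k(P_n(\Sigma))$}\label{sec:cayley}

In this section, we prove Theorems~\ref{th:boundary} and~\ref{th:braid}. Both of them, as well as Theorem~\ref{th:closed}, depend on the following proposition. It may be viewed as a nilpotent form of the fact that a periodic homeomorphism that fixes a handle pointwise is the identity.

\begin{prop}\label{prop:key}
Let $p$ be a prime, let $g\geq 2$, and let $\pi=\pi_1(\Sigma_g)$. Let $\varphi\in\Aut(\pi)$ and $w\in\pi$ satisfy:
\begin{equation}\label{eq:hyp}
\varphi^p(\alpha)\equiv w\alpha w^{-1} \bmod \Gamma_{2p}(\pi)\quad\text{for all $\alpha\in\pi$.}
\end{equation}
Suppose that there are $\varphi$-invariant classes $u,v\in H^1(\pi;\Z)$ such that $p$ divides $u(w)$ and $v(w)$, but does not divide $\omega(u,v)$. Then $\varphi$ acts trivially on $H^1(\pi;\F)$.
\end{prop}

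\begin{proof}
\emph{Step 1: removing the inner automorphism.} Since $\varphi$ commutes with $\varphi^p$, the element $\varphi(w)^{-1}w$ is central modulo $\Gamma_{2p}(\pi)$. By Proposition~\ref{prop:facts}(c), we have:
\begin{equation}\label{eq:w}
\varphi(w)^{-1}w\in\Gamma_{2p-1}(\pi).
\end{equation}
Let $\Pi$ be the free product of $\pi$ with the free group on $t_1,\ldots,t_{p-1}$, and set $t_0=1$ and $t_p=w^{-1}$. Define an endomorphism $\Phi$ of $\Pi$ by:
\[
\Phi(\alpha)=t_1\varphi(\alpha)t_1^{-1}\quad(\alpha\in\pi),\qquad \Phi(t_i)=t_{i+1}t_1^{-1}\quad(1\leq i\leq p-1).
\]
By induction, $\Phi^i(\alpha)=t_i\varphi^i(\alpha)t_i^{-1}$ for $0\leq i\leq p$, and $\Phi^i(t_1)=t_{i+1}t_i^{-1}$ for $0\leq i\leq p-1$. It follows that $\Phi^p(t_1)=t_1\varphi(w)^{-1}w$. Now $\Pi$ is generated by $\pi$ and the elements $\Phi^i(t_1)$, so~\eqref{eq:hyp} and~\eqref{eq:w} give:
\begin{align}
\Phi^p(\alpha)&\equiv\alpha \bmod\Gamma_{2p-1}(\Pi) &&\text{for all $\alpha\in\Pi$,}\label{eq:H1}\\
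\Phi^p(\alpha)&\equiv\alpha \bmod\Gamma_{2p}(\Pi) &&\text{for all $\alpha\in\pi$.}\label{eq:H2}
\end{align}
We extend $u$ to $\Pi$ by setting $u(t_i)=-i\,u(w)/p$, and similarly for $v$. The homomorphism $\kappa=(u,v)\colon\Pi\to\Z^2$ then satisfies $\kappa\circ\Phi=\kappa$. From now on, $u$ and $v$ also denote the reductions of these classes modulo $p$.

\medskip
\noindent\emph{Step 2: an action on $D(\Pi)$.} Let $\tau$ denote the pullback of cochains by $\Phi$. By~\eqref{eq:H1}, $\Phi^p-1$ maps $I^m$ into $I^{m+2p-2}$ for all $m\geq 1$, and so:
\[
(\tau^p-1)C_m\subset C_{m-2p+2}.
\]
In particular, $\tau^p$ is the identity on $C_2$, and $(\tau^p-1)C_{2p}\subset C_2$. The complexes $C_2$ and $E$ differ only in degree $2$. By~\eqref{eq:H2}, the chain $(\Phi^p-1)z$ belongs to $I^{2p}\otimes I+I\otimes I^{2p}$. So for all $h\in C^2_{2p}$, the cochain $(\tau^p-1)h$ vanishes on $z$, and it belongs to $E$ by Lemma~\ref{lem:D}. Hence $\tau^p$ is the identity on $D(\Pi)$.

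Let $\tau$ act trivially on $D(\Z^2)$. The chain map
\[
\kappa^*\colon D(\Z^2)\to D(\Pi)
\]
is equivariant. It is a quasi-isomorphism, by Lemma~\ref{lem:D} for $\Z^2=\pi_1(\Sigma_1)$ and for $\Pi$, since $\omega(u,v)\neq 0$ in $\F$.

\medskip
\noindent\emph{Step 3: a universal complex.} Suppose that $\varphi$ acts non-trivially on $H^1(\pi;\F)$. As the cup product form of $\Sigma_g$ is non-degenerate, there exist $x,y\in V$ such that $\omega(\tau x-x,y)=\omega(u,v)$. By Lemma~\ref{lem:D}, there is $f\in C^1_2$ such that for all $\alpha,\beta\in\Pi$:
\begin{equation}\label{eq:f}
f(\alpha\beta)=f(\alpha)+f(\beta)+(\tau x-x)(\alpha)\,y(\beta)-u(\alpha)\,v(\beta).
\end{equation}
Let $\mathcal S$ be the polynomial algebra over $\F$ in variables $X_i,Y_i,U_i,V_i$ of weight $1$ and $Z_i$ of weight $2$, where $i\in\Z/p\Z$. We make $\mathcal S$ into a graded Hopf algebra by declaring the variables of weight $1$ to be primitive, and by setting:
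\[
\Delta Z_i=Z_i\otimes 1+1\otimes Z_i+(X_{i+1}-X_i)\otimes Y_i-U_i\otimes V_i.
\]
The shift $i\mapsto i+1$ is an automorphism of this Hopf algebra, which we also denote by $\tau$. Let $\overline{\mathcal S}$ be the augmentation ideal, and let $\overline\Delta$ be the reduced coproduct.

Let $K$ be the part of weight $2p$ of the reduced cobar complex of $\mathcal S$. Thus $K^j$ is the part of weight $2p$ of $\overline{\mathcal S}^{\otimes j}$, and $\delta=\sum_{i=1}^j(-1)^i\overline\Delta_i$, where $\overline\Delta_i$ acts on the $i$th factor. Let $K'\subset K$ be the analogous complex for the Hopf subalgebra generated by the $U_i$ and the $V_i$. The tensor products of non-constant monomials form bases of $K^j$ and $K'^j$ that are permuted by $\tau$. A non-constant monomial fixed by $\tau$ has weight at least $p$, so no basis element is fixed if $j\geq 3$. Hence Lemma~\ref{lem:tate} applies to $K$ and $K'$.

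Let $\chi$ be the algebra homomorphism from $\mathcal S$ to the algebra of functions $\Pi\to\F$ given by:
\[
X_i\mapsto\tau^ix,\quad Y_i\mapsto\tau^iy,\quad Z_i\mapsto\tau^if,\quad U_i\mapsto u,\quad V_i\mapsto v.
\]
It is well defined and commutes with $\tau$, because $\tau^p$ is the identity on $C_2$ and $\tau$ fixes $u$ and $v$. By~\eqref{eq:f}, we have $\chi(s)(\alpha\beta)=(\chi\otimes\chi)(\Delta s)(\alpha,\beta)$ for all $s\in\mathcal S$.

Suppose that $s$ has weight $m>0$. The value of $\chi(s)$ on a product $(\alpha_0-1)\cdots(\alpha_m-1)$ is computed by the iterated reduced coproduct of $s$ in $\overline{\mathcal S}^{\otimes(m+1)}$, which vanishes for reasons of weight. So $\chi(s)\in C^1_m$. It follows that $\chi$ induces an equivariant chain map $\chi\colon K\to D(\Pi)$. Sending the $U_i$ and the $V_i$ to the two coordinates of $\Z^2$ modulo $p$, we obtain in the same way an equivariant chain map $\chi'\colon K'\to D(\Z^2)$, and:
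\begin{equation}\label{eq:square}
\chi|_{K'}=\kappa^*\circ\chi'.
\end{equation}

\medskip
\noindent\emph{Step 4: the obstruction.} For an element $s$ of $\mathcal S$ or of $\mathcal S\otimes\mathcal S$, let $\Nm(s)=\prod_{i=0}^{p-1}\tau^is$. On expanding $\Nm(s+s')$, the mixed terms fall into free orbits of $\tau$. So $\Nm$ is additive, and hence $\F$-linear, modulo the image of $\nu$. Since $\Nm(X_1\otimes Y_0)=\Nm(X_0\otimes Y_0)$, we obtain:
\[
\Delta\Nm(Z_0)=\Nm(\Delta Z_0)\equiv\Nm(Z_0)\otimes 1+1\otimes\Nm(Z_0)-\Nm(U_0)\otimes\Nm(V_0)
\]
modulo $\nu(\mathcal S\otimes\mathcal S)$. Let $\theta=\Nm(U_0)\otimes\Nm(V_0)$, which is an invariant element of $K'^2$. We have just shown that $\delta\Nm(Z_0)=\theta$ in $\widehat H^0(K^2)$.

By Lemma~\ref{lem:tate}, the class $\iota(\theta)\in\HH^2(K')$ therefore maps to zero in $\HH^2(K)$, and so also in $\HH^2(D(\Pi))$. As $\kappa^*$ is an equivariant quasi-isomorphism, it follows from~\eqref{eq:square} that $\iota(\theta)$ maps to zero in $\HH^2(D(\Z^2))$.

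On the other hand, the map $D(\Z^2)\to\F[-2]$ of Lemma~\ref{lem:D} is equivariant, because both actions are trivial. The cochain $\chi'(\theta)$ is the tensor product of the $p$th powers of the two coordinate functions. These functions take their values in $\F$, so they are equal to their $p$th powers, and the value of $\chi'(\theta)$ on the fundamental cycle of $\Z^2$ is $\pm1$. By the naturality in Lemma~\ref{lem:tate}, the image of $\iota(\theta)$ in $\HH^2(\F[-2])$ is non-zero. This contradiction completes the proof.
\end{proof}

An integral matrix of odd prime order $p$ is never congruent to the identity modulo $p$, by Minkowski's lemma. This fails for $p=2$, and the next lemma makes up for it.

\begin{lem}\label{lem:two}
Let $\varphi\in\M_{g,1}$ be such that $\varphi^2\in J_3$. If $\varphi$ acts trivially on $H_1(\Sigma_{g,1};\Z/2\Z)$, then $\varphi\in J_1$.
\end{lem}

\begin{proof}
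Let $p=2$, let $\pi$ be the free group $\pi_1(\Sigma_{g,1})$, let $I$ be the augmentation ideal of $\F[\pi]$, and let $H=I/I^2$. Then $\bigoplus_m I^m/I^{m+1}$ is the tensor algebra on $H$. The map $\varphi-1$ sends $I^m$ into $I^{m+1}$, and induces a derivation $d$ of degree $1$ of this algebra. For $x,y\in H^1(\pi;\F)$, define $x*y\in H^1(\pi;\F)$ to be $(x\otimes y)\circ d$.

Since $(\varphi-1)^2=\varphi^2-1$ maps $I$ into $I^4$, we have $d^2=0$ on $H$, and so $*$ is associative. If $\alpha\in\pi$, then $\varphi(\alpha)=\alpha\gamma$, where $\gamma$ is a product of squares and commutators. The element $d(\alpha-1)$ is the class of $\gamma-1$ in $H\otimes H$. A square contributes a term $h\otimes h$ to this class, and a commutator contributes a term $h\otimes h'+h'\otimes h$. Hence $*$ is commutative. Moreover, if $x$ is the reduction of $\widetilde x\in H^1(\pi;\Z)$, then $(x*x)(\alpha)\equiv\widetilde x(\gamma)/2 \bmod 2$. In particular, $x*x=x$ if $\varphi^*\widetilde x=-\widetilde x$.

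The boundary word $\zeta$ is fixed by $\varphi$, and the class of $\zeta-1$ in $H\otimes H$ is the alternating form $\omega$ on $H^1(\pi;\F)$. So $d\omega=0$, which means that:
\[
\omega(x*y,y')=\omega(x,y*y')\quad\text{for all $x,y,y'\in H^1(\pi;\F)$.}
\]

The maps $(1\pm\varphi^*)/2$ are complementary projections of $H^1(\pi;\Z)$, and their images are orthogonal. If $\varphi\notin J_1$, it follows that there are two anti-invariant integral classes whose reductions $x$ and $y$ satisfy $\omega(x,y)=1$. But then:
\[
0=\omega(x*y,x*y)=\omega(x,y*x*y)=\omega(x,x*y)=\omega(x*x,y)=\omega(x,y)=1,
\]
which is absurd.
\end{proof}

We can now prove the two Cayley-type theorems. Note that a prime $p$ divides $\lceil k/2\rceil!$ if and only if $k\geq 2p-1$.

\begin{proof}[Proof of Theorem~\ref{th:boundary}]
Let $p$ be a prime, let $k\geq 2p-1$, and let $\varphi\in\M_{g,1}$ satisfy $\varphi^p\in J_k$. Write $\Sigma_{g+1}=\Sigma_{g,1}\cup\Sigma_{1,1}$, choose the basepoint on the common boundary, and extend $\varphi$ by the identity. The resulting automorphism of $\pi_1(\Sigma_{g+1})$ satisfies~\eqref{eq:hyp} with $w=1$. A symplectic basis $u,v$ of the cohomology of the extra handle satisfies the remaining hypotheses of Proposition~\ref{prop:key}. So $\varphi$ acts trivially on homology modulo $p$.

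By Minkowski's lemma if $p$ is odd, and by Lemma~\ref{lem:two} if $p=2$, we have $\varphi\in J_1$. As $J_1/J_k$ is torsion free, $\varphi\in J_k$. Thus $\M_{g,1}/J_k$ has no $p$-torsion, whatever the value of $g$. This proves the necessity of the conditions in~(a) and~(b). It also proves~(c), since the prime orders of elements of $\Sp_{2g}(\Z)$ are at most $2g+1$.

Conversely, let $j=\lceil k/2\rceil$, and let $G$ be a subgroup of $S_g$ whose order is prime to $j!$. Think of a braid as a motion by translations of $g$ small discs inside a large one, and replace each small disc by a copy of $\Sigma_{1,1}$. This defines a homomorphism $B_g\to\M_{g,1}$. The generators of $P_g$ are sent to products of Dehn twists along separating curves, which belong to $J_2$~\cite{Jo}. By Proposition~\ref{prop:facts}(a), $\Gamma_j(P_g)$ is sent into $J_{2j}\subset J_k$. Lemma~\ref{lem:disc} now yields a homomorphism $G\to\M_{g,1}/J_k$. It is injective, because $G$ acts on homology by permuting the $g$ handles. This completes the proof of~(a) and~(b).
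\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:braid}]
Let $g$ be the genus of $\Sigma$, and let $j=\lceil k/2\rceil$. The inclusion of a disc induces a homomorphism $B_n\to B_n(\Sigma)$ over $S_n$. As $g\geq 1$, each $A_{r,s}$ is sent into $\Gamma_2(P_n(\Sigma))$: up to conjugacy and inversion, it is the commutator of two braids that move the strings $r$ and $s$ along curves that cross once~\cite{Bi}. So $\Gamma_j(P_n)$ is sent into $\Gamma_{2j}(P_n(\Sigma))$, and the condition on $|G|$ is sufficient by Lemma~\ref{lem:disc}.

For the converse, suppose that a permutation of prime order $p$ lifts, and that $k\geq 2p-1$. Keep only the strings of one of its $p$-cycles, and cap off the boundary of $\Sigma$ with discs. We obtain a braid $\beta\in B_p(\Sigma_g)$ whose permutation is a $p$-cycle, and such that $\beta^p\in\Gamma_{2p-1}(P_p(\Sigma_g))$.

Consider the configurations that consist of $p$ unordered points of $\Sigma_g$, each with a unit tangent vector, together with one further point $*$, all $p+1$ points being distinct. Let $\widehat B$ be the fundamental group of this space, and let $\widehat P$ be its pure subgroup. The projection $\widehat B\to B_p(\Sigma_g)$ is surjective. Its kernel is generated by the braids in which only $*$ moves, and by the full turns $\rho_1,\ldots,\rho_p$ of the tangent vectors. The $\rho_i$ are central in $\widehat P$, and conjugation by $\widehat B$ permutes them as it does the strings. If $\widehat\beta$ is a preimage of $\beta$, we may therefore write:
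\[
\widehat\beta^{\,p}=\gamma\,\lambda\,\rho_1^{m_1}\cdots\rho_p^{m_p},
\]
where $\gamma\in\Gamma_{2p-1}(\widehat P)$ and only $*$ moves in $\lambda$.

We claim that the $m_i$ are all equal. Let $T$ be the fundamental group of the unit tangent bundle of $\Sigma_g$. The class $\rho$ of the fibre is central, and it has infinite order in $T/\Gamma_3(T)$. This is clear if $g=1$. If $g\geq 2$, it follows by mapping $T$ to the rational Heisenberg group, using the relation $\prod_i[a_i,b_i]=\rho^{\pm(2g-2)}$. Since $2p-1\geq 3$, the $i$th tangent vector of $\widehat\beta^{\,p}$ traces a loop whose class in $T/\Gamma_3(T)$ is $\rho^{m_i}$. These $p$ loops are freely homotopic because $\beta$ permutes the strings cyclically, and the claim follows. Replacing $\widehat\beta$ by $\widehat\beta\rho_1^{-m_1}$, we may assume that $\widehat\beta^{\,p}=\gamma\lambda$.

Now replace a small disc about each of the $p$ points by a copy of $\Sigma_{1,1}$, using the tangent vector to fix its position. By isotopy extension, $\widehat B$ acts on $\pi=\pi_1(\Sigma_{g+p},*)$. The subgroup $\widehat P$ acts trivially on $H_1(\Sigma_{g+p};\Z)$. Indeed, it fixes the new handles pointwise, and it changes a homology class of their complement only by a sum of boundary circles, which are null-homologous. By Proposition~\ref{prop:facts}(a), $\gamma$ acts trivially on $\pi/\Gamma_{2p}(\pi)$. The braid $\lambda$ acts as conjugation by an element $w$, which is the loop traced by $*$, or its inverse. So the automorphism $\varphi$ defined by $\widehat\beta$ satisfies~\eqref{eq:hyp}.

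Take two classes of $H^1(\Sigma_g;\Z)$ with cup product $1$, and let $u$ and $v$ be their pullbacks by the map $\Sigma_{g+p}\to\Sigma_g$ that collapses the new handles. They are $\varphi$-invariant, and $\omega(u,v)=1$. The loop traced by $*$ defines a homomorphism $\widehat B\to H_1(\Sigma_g;\Z)$. It kills $\gamma$, so its value on $\lambda$ is $p$ times its value on $\widehat\beta$. Hence $p$ divides $u(w)$ and $v(w)$. By Proposition~\ref{prop:key}, $\varphi$ acts trivially on $H^1(\pi;\F)$. This is impossible, since it permutes the new handles cyclically.
\end{proof}

\section{Elements of prime order in $\M_g/J_k$}\label{sec:closed}

In this section, $g\geq 2$, $\pi=\pi_1(\Sigma_g)$, and $p$ is an odd prime. We identify $\M_g$ with the orientation-preserving subgroup of $\Out(\pi)$~\cite{FM}. We prove Theorem~\ref{th:closed} and Corollary~\ref{cor:primes} in Section~\ref{sec:proof}, and we illustrate them in Section~\ref{sec:examples}.

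\subsection{Proof of Theorem~\ref{th:closed}}\label{sec:proof}

Let $A\in\Sp_{2g}(\Z_p)$ have order $p$ and type $(a,b,c)$, and let $N$ be the reduction of $A-1$ modulo $p$. The Jordan blocks of $N$ have sizes $1$, $p-1$ and $p$, with multiplicities $a$, $b$ and $c$ respectively. For $e\in\{1,p-1,p\}$, let:
\[
Q_e=\Ker(N^e)\big/\bigl(\Ker(N^{e-1})+N\Ker(N^{e+1})\bigr),\qquad \omega_e(x,y)=\omega(N^{e-1}x,y).
\]
The dimension of $Q_e$ is the corresponding multiplicity, and $\omega_e$ is a non-degenerate $(-1)^e$-symmetric form on $Q_e$~\cite[\S 3]{Mi}. In particular, $a$ and $c$ are even, and $\omega$ is non-degenerate modulo $p$ on the sum of the $a$ trivial summands. We call the discriminant of $\omega_{p-1}$, an element of $\F^\times/(\F^\times)^2$, the \emph{sign} of $A$. It is multiplicative under orthogonal sums. The following lemma is an instance of the reduction theory of~\cite{QSS}.

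\begin{lem}\label{lem:lattice}
The conjugacy class of $A$ in $\Sp_{2g}(\Z_p)$ is determined by its type and its sign.
\end{lem}

\begin{proof}
Let $\omega$ and $\omega'$ be two invariant unimodular alternating forms with the same sign on an $\langle A\rangle$-lattice $L$. Then $\omega_e$ and $\omega'_e$ are isometric for each $e$. The map $\End_A(L)\to\prod_e\End(Q_e)$ is surjective, and by the Krull--Schmidt theorem its kernel is the radical. So units lift, and after applying an automorphism of $L$ we may assume that $\omega_e=\omega'_e$ for each $e$.

Write $\omega'(x,y)=\omega(hx,y)$, where $h\in\End_A(L)$ is self-adjoint for $\omega$. Then $h$ acts trivially on each $Q_e$, so $h-1$ belongs to the radical and is topologically nilpotent. As $p$ is odd, the binomial series converges to a self-adjoint square root $h^{1/2}\in\End_A(L)$, and $\omega'(x,y)=\omega(h^{1/2}x,h^{1/2}y)$.
\end{proof}

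The next three lemmas give the implications (a)$\Rightarrow$(d), (d)$\Rightarrow$(c) and (c)$\Rightarrow$(b) of Theorem~\ref{th:closed}.

\begin{lem}\label{lem:necessary}
If $A\in\Sp_{2g}(\Z)$ has order $p$ and lifts to $\M_g/J_{2p-1}$, then its type is of the form $(0,b,c)$ or $(2,0,c)$.
\end{lem}

\begin{proof}
Represent a lift of $A$ by $\varphi\in\Aut(\pi)$, and choose $w$ such that~\eqref{eq:hyp} holds. By~\eqref{eq:w}, the homology class of $w$ is $\varphi$-invariant. Let $\tau=\varphi^*$, and let $L=H^1(\pi;\Z_p)$. By duality, $L$ has the same type $(a,b,c)$ as $A$. Let $L_0$ be the sum of its $a$ trivial summands.

By Minkowski's lemma, $\varphi$ acts non-trivially on $H^1(\pi;\F)$. Every element of $L_0$ is congruent modulo $p$ to an invariant integral class. So by Proposition~\ref{prop:key}, the kernel of evaluation on $w$ is an isotropic subspace of the symplectic space $L_0/pL_0$. This kernel has codimension at most one. Hence either $a=0$, or else $a=2$ and there exists $x\in L_0$ such that $x(w)$ is a unit.

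It remains to show that $b=0$ in the second case. Let $y\in L$ satisfy $\nu y=0$. Then $p\,y(w)=(\nu y)(w)=0$ and $p\,\omega(x,y)=\omega(x,\nu y)=0$, so $y(w)=0$ and $x\cup y=0$. There is thus a function $f\colon\pi\to\Z_p$ such that:
\[
f(\alpha\beta)=f(\alpha)+f(\beta)+x(\alpha)y(\beta)\quad\text{for all $\alpha,\beta\in\pi$.}
\]
The triple $(x,y,f)$ is a homomorphism to the Heisenberg group, so $f$ factors through $\pi/\Gamma_3(\pi)$. Since $\tau x=x$ and $\nu y=0$, the function $\nu f=\sum_{i=0}^{p-1}f\circ\varphi^i$ is a homomorphism, and so it belongs to $L$. By~\eqref{eq:hyp}, for all $\alpha\in\pi$ we have:
\[
\bigl((\tau-1)\nu f\bigr)(\alpha)=f(w\alpha w^{-1})-f(\alpha)=x(w)y(\alpha)-x(\alpha)y(w)=x(w)y(\alpha).
\]
Hence $y\in(\tau-1)L$. But $\Ker(\nu)/(\tau-1)L\cong\F^b$, so $b=0$.
\end{proof}

\begin{lem}\label{lem:realise}
Let $p\geq 5$, and let $A\in\Sp_{2g}(\Z)$ have order $p$ and type $(0,b,c)$ or $(2,0,c)$. Then $A$ is conjugate in $\Sp_{2g}(\Z_p)$ to the matrix of an orientation-preserving homeomorphism of order $p$.
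\end{lem}

\begin{proof}
By Lemma~\ref{lem:lattice}, it suffices to construct an action of the given type and sign. The equivariant connected sum with $p$ tori along a free orbit increases $c$ by $2$, and leaves $a$, $b$ and the sign unchanged. So we may assume that $c=0$, provided that we allow surfaces of any genus. The types $(0,0,0)$ and $(2,0,0)$ are realised by a rotation of the sphere and a translation of the torus.

Suppose that the type is $(0,b,0)$, where $b\geq 1$. As $p\geq 5$, there is a quadratic non-residue $n$ modulo $p$ such that $1\leq n\leq p-2$. Let $X$ be the smooth model of the curve $y^p=x(x-1)^n$, and let $\psi$ multiply $y$ by $e^{2\pi i/p}$. The curve has genus $(p-1)/2$, so $\psi$ has type $(0,1,0)$. It has three fixed points. In units of $2\pi/p$, its rotation numbers at the points over $0$ and $1$ are $1$ and $n^{-1} \bmod p$. If $l\in\F^\times$, replacing $\psi$ by $\psi^l$ multiplies the rotation numbers by $l$, and the form $\omega_{p-1}$ by $l^{p-2}$. So it multiplies the sign by the class of $l$, and both signs occur for $b=1$.

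Now take an action of type $(0,b-1,0)$ that has a fixed point, with rotation number $r$ say. For both $l=-r$ and $l=-rn$, the map $\psi^l$ has a fixed point with rotation number $-r$, and we may form the equivariant connected sum at these two points. Its homology is the orthogonal sum of the two homology groups. We obtain two actions of type $(0,b,0)$ that have different signs and still have fixed points. The result follows by induction on $b$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $A\in\Sp_{2g}(\Z)$ be conjugate in $\Sp_{2g}(\Z_p)$ to the matrix of an element of order $p$ of $\M_g$. Then $A$ lifts to $\M_g/J_k$ for all $k\geq 1$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the image of $\Z[\pi]$ in the quotient of $\Q[\pi]$ by the $(k+1)$st power of its augmentation ideal. It is a free Abelian group of finite rank on which $\Aut(\pi)$ acts. By Jennings' theorem~\cite[Chapter~11]{Pa} and Proposition~\ref{prop:facts}(b), the group $\pi/\Gamma_{k+1}(\pi)$ embeds in $\Lambda$. So an automorphism that acts trivially on $\Lambda$ represents an element of $J_k$. An automorphism that is unipotent on $H_1(\pi;\Z)$ is unipotent on $\Lambda$. Let $U\subset\GL(\Lambda)$ be the image of the group of automorphisms that act trivially on $H_1(\pi;\Z)$.

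We first show that there is an integer $m_0$ such that every $\eta\in U$ satisfying $\eta\equiv 1 \bmod p^{m_0}$ is a $p$th power in $U$. The rational powers of the elements of $U$ form a unipotent subgroup of $\GL(\Lambda\otimes\Q)$. Its intersection $\widetilde U$ with $\GL(\Lambda)$ is finitely generated and nilpotent, and contains $U$ with finite index~\cite{Se}. Write this index as $p^re$, where $p\nmid e$. Since $U$ is subnormal in $\widetilde U$, it contains the $p^re$th power of every element of $\widetilde U$. The sum
\[
\eta^{1/p^{r+1}}=\sum_i\binom{1/p^{r+1}}{i}(\eta-1)^i
\]
has a bounded number of terms, and its coefficients lie in $\Z[1/p]$. So it belongs to $\widetilde U$ if $m_0$ is large enough. Then $\eta^{e/p}\in U$, and as $\eta\in U$ and $p\nmid e$, we conclude that $\eta^{1/p}\in U$.

Let $t\in\Aut(\pi)$ represent a Dehn twist along a non-separating curve. It is unipotent on $\Lambda$, so there exists $m\geq 1$ such that $t^{p^m}\equiv 1 \bmod p^{m_0}$ on $\Lambda$. The group $\M_g$ surjects onto $\Sp_{2g}(\Z/p^m\Z)$. After conjugating the given element of order $p$, we thus obtain an orientation-preserving automorphism $\psi$ of $\pi$ such that $\psi^p$ is inner and the matrix of $\psi$ is congruent to $A$ modulo $p^m$.

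By a theorem of Mennicke~\cite{Me}, for $g\geq 2$, the principal congruence subgroup of level $p^m$ of $\Sp_{2g}(\Z)$ is the normal closure of the $p^m$th power of the transvection defined by $t$. So there is a product $\eta_0$ of conjugates of $t^{\pm p^m}$ such that $\varphi=\psi\eta_0$ has matrix $A$. We have $\varphi^p=\psi^p\eta$, where $\eta$ is a product of conjugates of $\eta_0$. Hence $\eta\equiv 1 \bmod p^{m_0}$ on $\Lambda$. Further, $\eta$ acts trivially on $H_1(\pi;\Z)$, because $\varphi^p$ and $\psi^p$ do. So the image of $\eta$ in $U$ is a $p$th power.

It follows that $\varphi^p=y^p$ in $\M_g/J_k$ for some $y\in J_1/J_k$. The elements $y$ and $\varphi y\varphi^{-1}$ of $J_1/J_k$ have the same $p$th power. Roots are unique in a torsion-free nilpotent group, so $\varphi$ commutes with $y$. Then $\varphi y^{-1}$ is an element of order $p$ of $\M_g/J_k$ that projects to $A$.
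\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
Clearly~(b) implies~(a), and Lemmas~\ref{lem:necessary}, \ref{lem:realise} and~\ref{lem:lift} complete the circle of implications. Suppose that $g\geq p+2$. The proof of Theorem~\ref{th:boundary} provides an element of order $p$ of $\M_{p,1}/J_{2p-2}$ that permutes $p$ handles cyclically. Extending it by the identity, we obtain an element of order $p$ of $\M_g/J_{2p-2}$. Its matrix has type $(2g-2p,0,2)$, and it does not satisfy~(d), since $2g-2p\geq 4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Finite subgroups of $\M_g$ inject into $\Sp_{2g}(\Z)$~\cite{FM}, and so into $\M_g/J_k$. For $p\geq 5$, the converse follows from the implication (a)$\Rightarrow$(c) of Theorem~\ref{th:closed}, since $J_1/J_k$ is torsion free. For $p=2,3$, it holds because $\M_g$ contains elements of order $2$ and $3$ for every $g\geq 2$.
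\end{proof}

\subsection{Further examples}\label{sec:examples}

We end with two examples. The first shows that the quotients $\M_g/J_k$ may have fewer torsion primes than the symplectic group. The second shows that they may have torsion at every depth that does not come from $\M_g$.

\begin{exms}\mbox{}
\begin{enumerate}[(a)]
\item Let $g=4$ and $p=7$. The group $\Sp_8(\Z)$ has elements of order $7$, and the equation $a+6b+7c=8$, with $a$ and $c$ even, shows that they all have type $(2,1,0)$. By Theorem~\ref{th:closed}, $\M_4/J_{13}$ has no $7$-torsion.

\item Let $p\geq 11$, and let $g=(p-1)/2$. Every element of order $p$ of $\Sp_{2g}(\Z)$ has type $(0,1,0)$, so it lifts to $\M_g/J_k$ for all $k$. There are at least $2^{(p-1)/2}$ conjugacy classes of such matrices~\cite{SY}.

On the other hand, a homeomorphism of order $p$ of $\Sigma_g$ is the deck transformation of a cyclic covering of the sphere branched at three points. Its conjugacy class is determined by an unordered triple of elements of $\F^\times$ whose sum is zero, and there are $(p^2-1)/6$ such triples. Since $2^{(p-1)/2}>(p^2-1)/6$, some matrices lift at every depth without being induced by any periodic homeomorphism. So $\Z_p$ cannot be replaced by $\Z$ in Theorem~\ref{th:closed}(c).
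\end{enumerate}
\end{exms}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The implications (a)$\Rightarrow$(d) and (c)$\Rightarrow$(b) of Theorem~\ref{th:closed} also hold for $p=3$, by Lemmas~\ref{lem:necessary} and~\ref{lem:lift}. We have not obtained a complete lifting criterion for $\M_g/J_k$ when $p=2$ or $p=3$, nor for finite subgroups of $\Sp_{2g}(\Z)$ whose order is not prime.

\item If $(p-1)/2\leq g<p$, Theorem~\ref{th:boundary} shows that the $p$-torsion of $\M_{g,1}/J_k$ has disappeared by depth $2p-1$. We do not know whether it disappears sooner for these values of $g$. For this reason, we do not claim that the bound $4g+1$ of Theorem~\ref{th:boundary}(c) is optimal.
\end{enumerate}
\end{rems}

\end{document}
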